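\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{The pivots of the generalized lower triangular process prior\\ under identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the generalized lower triangular process prior for sparse factor models, the pivots are uniformly distributed given the number of factors. Inference, however, uses only the draws that are variance identified, and therefore rests on the prior conditioned on identification. We study the law of the pivots under this conditioning, both for the 3579 counting rule and for variance identification itself. With $h\ge2$ factors and $m$ variables, its total variation distance from an explicit weighted sampling law has exact order $(h/m)^2$. When $h$ is proportional to $m$, the remaining correction is confined, up to an arbitrarily small error, to a bounded number of rows. We find the sharp order of the distance from the uniform law for every $h$, every $m$ and every choice of hyperparameters, together with the leading constants. There are five regimes, separated by the values $1/2$ and $1$ of the first shape parameter of the sparsity prior. Under uniform hyperpriors the probability of identification is asymptotic to $1/(2\log m)$, and an identified draw has on average about $m/(2\log m)$ factors rather than $m/2$. A simple change to the prior removes the leading distortion.
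\end{abstract}

\section{Introduction}

A Gaussian factor model writes the covariance matrix of $m$ variables as $\Omega=\Lambda\Lambda^\top+\Sigma$, where $\Lambda$ has $H$ columns and $\Sigma$ is diagonal and positive definite. The loading matrix is generalized lower triangular if its pivots $\ell_1,\dots,\ell_H$, the rows of the first nonzero entries of its columns, are strictly increasing \citep{FHL23}. \citet{CF26} proposed a prior on such matrices in which each row starts a new column with probability $\nu$, and the entries below a pivot are switched on with a column-specific probability. Their Theorem~1 states that the pivots are uniform given their number:
\begin{equation}\label{eq:uniform}
\pr(\ell_1=l_1,\dots,\ell_h=l_h\mid H=h)=\binom mh^{-1}.
\end{equation}

The triangular structure resolves rotations of $\Lambda$, but it does not guarantee that $\Omega$ determines $\Sigma$. This second property is called variance identification. \citet{AR56} gave a sufficient rank condition and noted that every column needs three nonzero entries. The 3579 counting rule goes back to \citet{Sato92}, and its generic sufficiency was proved by \citet{FHL23} and \citet{HF26}. \citet{BB97} treated dense loadings below the Ledermann bound, while \citet{DGPS25} and \citet{SKPD25} obtained dimension bounds and further criteria for a fixed sparsity pattern.

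In practice, posterior draws that violate the counting rule are discarded \citep{FHL25,CF26,BJ26}. The retained draws target the posterior under the prior \emph{conditioned on the rule}. \citet{HF26} report empirically that the retained fraction can be small. To our knowledge the conditioned prior has not been analysed, so it is not known how much of \eqref{eq:uniform} applies to the analysis that is actually reported.

In this paper we extend \eqref{eq:uniform} to the conditioned prior. Theorem~\ref{thm:law} gives the law that replaces it. Theorem~\ref{thm:dist} gives the sharp distance between the two laws over the whole range of parameters, and hence a necessary and sufficient condition for \eqref{eq:uniform} to survive asymptotically. Theorem~\ref{thm:H} describes the effect on the number of factors. All three hold for variance identification itself as well as for the counting rule. In particular they cover models with more than $m/2$ factors, where the rule always fails. The proofs are in Appendix~\ref{app}.

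\section{The pivots under identification}

\subsection{Notation and definitions}

It is convenient to label the rows from the bottom. Row $i$ receives the label $n=m-i$, and $[x,y)$ denotes the integers $n$ with $x\le n<y$. Let $P\subset[0,m)$ be the set of pivots, so that $H=|P|$. We label each column by its pivot. Column $n$ then has support $\{n\}\cup A_n$, where $A_n\subset[0,n)$. A set $J$ of columns covers the rows
\[
R(J)=\bigcup_{n\in J}(\{n\}\cup A_n).
\]

The prior of \citet{CF26} is as follows. Given $\nu\sim\mathrm{Beta}(a_\nu,b_\nu)$, the rows belong to $P$ independently with probability $\nu$. Independently for each column, $\tau_n\sim\mathrm{Beta}(a,b)$, and the rows of $[0,n)$ belong to $A_n$ independently with probability $\tau_n$. In their parametrization $a=\alpha\beta$ and $b=\beta$. The variances $\sigma_i^2$ are independent and identically inverse gamma, and given them the nonzero loadings in row $i$ are independent $N(0,\kappa\sigma_i^2)$.

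\begin{definition}
The event $\cT$ is that every column has at least three nonzero entries. The event $\cC$, the counting rule, is that $|R(J)|\ge2|J|+1$ for every nonempty $J\subset P$. The event $\cV$, variance identification, is that $\Omega=\tilde\Lambda\tilde\Lambda^\top+\tilde\Sigma$ implies $\tilde\Sigma=\Sigma$, whenever $\tilde\Lambda$ is a real $m\times H$ matrix and $\tilde\Sigma$ is diagonal and positive definite.
\end{definition}

By the results recalled above, $\cC\subset\cV\subset\cT$ almost surely. Throughout, $\cI$ stands for either $\cC$ or $\cV$, and we put
\[
\rho_\cC=1/2,\qquad \rho_\cV=1.
\]
We write $\cI_N$ and $\cT_N$ for the corresponding events in the submodel formed by the rows $[0,N)$ and the columns $P\cap[0,N)$. These events decrease with $N$, and $\cI_m=\cI$.

Let $U_h$ be the uniform law \eqref{eq:uniform}, and let $\Pi_h^\cI$ be the law of $P$ given $H=h$ and $\cI$. We consider only pairs $(m,h)$ with $h\ge1$ for which this conditioning event has positive probability, and we put $p=h/m$. Total variation distance is denoted by $\|\cdot\|$. The positive constants $c$ and $C$ may change from line to line and never depend on $m$ or $h$.

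\subsection{Law of the pivots}

With $\tau\sim\mathrm{Beta}(a,b)$, column $n$ has fewer than three nonzero entries with probability
\[
u_n=\E\{(1-\tau)^n+n\tau(1-\tau)^{n-1}\}.
\]
The sequence is nonincreasing, with $u_0=u_1=1>u_2$. Evaluating the beta integrals gives
\begin{equation}\label{eq:u}
u_n=\gamma n^{-a}\{1+O(1/n)\},\qquad \gamma=(1+a)\Gamma(a+b)/\Gamma(b).
\end{equation}
Put $w_n=1-u_n$. Since the columns are independent, \eqref{eq:uniform} shows that the law of $P$ given $H=h$ and $\cT$ is
\begin{equation}\label{eq:Q}
Q_h(B)=\frac{1}{e_h(w)}\prod_{n\in B}w_n\qquad (B\subset[0,m),\ |B|=h),
\end{equation}
where $e_h(w)$ is the elementary symmetric polynomial in $w_0,\dots,w_{m-1}$. This is the rejective sampling law of \citet{Hajek64}, and \eqref{eq:uniform} is the case of equal weights.

Identification, unlike $\cT$, couples all the columns. Our first result shows that this coupling is only a second-order effect, and that it is located at the bottom of the matrix. For $B\subset[2,N)$ define $g_N(B)=\pr\{\cI_N\mid\cT_N,\,P\cap[0,N)=B\}$, and set $g_N(B)=0$ if $B$ meets $\{0,1\}$. This function does not depend on $m$ or $h$.

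\begin{theorem}\label{thm:law}
Let $a,b>0$ and $\cI\in\{\cC,\cV\}$.
\begin{enumerate}
\item[(i)] We have $\Pi_1^\cI=Q_1$ and, for all $m$ and all $h\ge2$,
\[
c\,(h/m)^2\le\|\Pi_h^\cI-Q_h\|\le\pr(\cI^c\mid H=h,\cT)\le C\,(h/m)^2 .
\]
\item[(ii)] Fix $\rho<\rho_\cI$. There are $c>0$ and $m_0$ such that, for $m\ge m_0$ and $h\le\rho m$,
\[
\pr(\cI\mid H=h,\cT)\ge c,\qquad\text{and hence}\qquad \Pi_h^\cI\le Q_h/c.
\]
Moreover, for every $\eps>0$ there is an $N$ such that $\|\Pi_h^\cI-Q_{h,N}\|\le\eps$ for all $m\ge\max(m_0,N)$ and $h\le\rho m$, where
\[
Q_{h,N}(B)\propto g_N\{B\cap[0,N)\}\prod_{n\in B}w_n\qquad(|B|=h).
\]
\end{enumerate}
\end{theorem}

The values $\rho_\cI$ cannot be increased, since the counting rule forces $h<m/2$ and in any case $h\le m$. Part (ii) also shows how conservative the rule is. For $1/2<h/m\le\rho<1$ it rejects every draw, although a fraction bounded away from zero of the draws in $\cT$ is identified.

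\subsection{Distance from the uniform law}

We now measure the failure of \eqref{eq:uniform} by $d=\|\Pi_h^\cI-U_h\|$. The rate $r$ and the constant $c_a$ are defined in Table~\ref{tab}, and $\Phi$ is the standard normal distribution function.

\begin{table}[ht]
\centering
\caption{Rate and leading constant of the distance from the uniform law, with $p=h/m$.}\label{tab}
\begin{tabular}{lll}
\toprule
Range of $a=\alpha\beta$ & Rate $r$ & Constant $c_a$\\
\midrule
$a>1$ & $p$ & $2(a+b-1)/(a-1)$\\[2pt]
$a=1$ & $p\log(e/p)$ & $2b$\\[2pt]
$1/2<a<1$ & $p^a$ & $\gamma\,|\Gamma(1-1/a)|^a/\Gamma(a)$\\[2pt]
$a=1/2$ & $\{p\log(eh)\}^{1/2}$ & $\gamma/(2\pi)^{1/2}$\\[2pt]
$a<1/2$ & $h^{1/2}m^{-a}$ & $\gamma a/[(1-a)\{2\pi(1-2a)\}^{1/2}]$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:dist}
Let $a,b>0$ and $\cI\in\{\cC,\cV\}$.
\begin{enumerate}
\item[(i)] For all $m$ and $h$, $\ c\min(1,r)\le d\le C\min(1,r)$.
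\item[(ii)] If $r\to0$, and also $h\to\infty$ when $a<1$, then $d\sim c_ar$.
\item[(iii)] If $a\le1/2$, then $d=2\Phi\{(\pi/2)^{1/2}c_ar\}-1+o(1)$ as $m\to\infty$, uniformly in $h$.
\item[(iv)] If $a>1/2$, $m\to\infty$ and $h/m\to\rho>0$, then $d$ converges. The limit lies in $(0,1)$ if $\rho<\rho_\cI$, and equals $1$ if $\rho=\rho_\cI$.
\end{enumerate}
\end{theorem}

Thus the pivots of an identified model are asymptotically uniform if and only if
\[
h=o(m)\quad(a>1/2),\qquad h=o(m/\log m)\quad(a=1/2),\qquad h=o(m^{2a})\quad(a<1/2).
\]
The transition at $a=1/2$ is the point at which $\sum u_n^2$ starts to diverge, as in the dichotomy of \citet{Kakutani48}. At and below it, the conditioned law and the uniform law become mutually singular once $r\to\infty$.

\section{Consequences for prior elicitation}

Without conditioning, $\E(H)=ma_\nu/(a_\nu+b_\nu)$ does not involve $a$ or $b$ \citep[Lemma~2]{CF26}. This separation between dimension and sparsity is lost after conditioning. Let $S_m=\sum_{n<m}u_n$. By \eqref{eq:u}, $S_m\sim\gamma m^{1-a}/(1-a)$ if $a<1$, and $S_m\sim2b\log m$ if $a=1$.

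\begin{theorem}\label{thm:H}
Let $\cI\in\{\cC,\cV\}$ and $m\to\infty$.
\begin{enumerate}
\item[(i)] If $a>1$, then $\pr(\cI)$ decreases to a positive limit. Given $\cI$, the ratio $H/m$ converges in distribution to a law with a density that is positive on $(0,\rho_\cI)$ and zero elsewhere.
\item[(ii)] If $a\le1$, then
\[
\pr(\cI)\sim\frac{\Gamma(a_\nu+b_\nu)}{\Gamma(b_\nu)}\,S_m^{-a_\nu},\qquad \E(H\mid\cI)\sim\frac{a_\nu m}{S_m}.
\]
Given $\cI$, the variable $HS_m/m$ converges in distribution to $\mathrm{Ga}(a_\nu,1)$.
\end{enumerate}
\end{theorem}

The simulations of \citet{CF26} use $a=b=a_\nu=b_\nu=1$, which is exactly the critical case. There $u_n=2/(n+1)$ for $n\ge1$, and
\[
\pr(\cI)\sim\frac1{2\log m},\qquad \E(H\mid\cI)\sim\frac m{2\log m},\qquad d\sim\frac{2h}m\log\frac mh\quad(h/m\to0).
\]
The effect is already large in moderate dimension. For $m=50$, we have $\pr(\cV)\le\pr(\cT)\le\int_0^1e^{-\nu S_m}\,d\nu<1/S_m<0.13$.

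Theorems~\ref{thm:dist} and~\ref{thm:H} together show that no fixed choice of hyperparameters preserves both the linear growth of $H$ and the uniformity of the pivots. If $a>1$, an identified draw has $H$ of order $m$, and $d$ does not vanish. If $a\le1$, then $d$ vanishes at the typical values of $H$, but $H/m\to0$. The leading distortion can be removed by imposing $\cT$ column by column rather than globally.

\begin{corollary}\label{cor}
Modify the prior by allowing pivots only in $[2,m)$ and by drawing each $A_n$ from its law given $|A_n|\ge2$. Then, for all $a,b>0$ and all $m$, $\pr(\cI\mid\nu)\ge1-C\nu^2$. Given $H=h$ and $\cI$, the pivots are within distance $C(h/m)^2$ of the uniform law on the $h$-subsets of $[2,m)$.
\end{corollary}

\section{Discussion}

We have described the pivots of the generalized lower triangular process prior on the event that the model is identified. To first order, identification acts on each column separately, through the weights $w_n$. The interaction between columns is of second order and is concentrated in the last rows. The product $\alpha\beta$, which plays no part in \eqref{eq:uniform}, governs both the distortion of the pivots and the effective number of factors.

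Two questions remain. When $h/m\to\rho_\cI$, we have shown that the conditioned law is asymptotically singular to the uniform law, but we have not described it further. Also, $a$ and $b$ are fixed throughout, so the results do not cover priors in which $a$ shrinks with the dimension, such as that of \citet{FHL25}.

\appendix
\section{Appendix}\label{app}
\numberwithin{equation}{section}

\subsection{Lemmas and proofs}

We begin with elementary bounds for laws of the form \eqref{eq:Q}.

\begin{lemma}\label{lem:sample}
Let the weights $\omega_n\in[0,1]$, $n\in[0,m)$, have sum $W>h$. Let the $h$-subset $P$ have law proportional to $\prod_{n\in P}\omega_n$. Then
\[
\pr(n\in P)\le\frac{\omega_nh}{W-h},\qquad \pr(J\subset P)\le(h/W)^{|J|},\qquad
\pr(P\cap B=\emptyset)\ge\Big(1-\frac h{W-|B|}\Big)^{|B|},
\]
the last bound provided that $W-|B|>h$.
\end{lemma}

\begin{proof}
The identity $je_j=\sum_{|S|=j-1}(\prod_{n\in S}\omega_n)\sum_{n\notin S}\omega_n$ gives
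\begin{equation}\label{eq:ratio}
(W-j+1)e_{j-1}\le je_j\le me_{j-1}.
\end{equation}
Applying this with $\omega_n$ removed, the odds of $n\in P$ are at most $\omega_nh/(W-h)$. This proves the first bound and shows that $\pr(n\in P)\le h/W$. Conditioning on $n\in P$, or on $n\notin P$, gives a law of the same form with total weight at least $W-1$ and sample size $h-1$, or $h$ respectively. The other two bounds follow by induction, since $(h-1)/(W-1)\le h/W$.
\end{proof}

For a set $J$ of columns let $L_J=\sum_{n\in J}\lambda_n\lambda_n^\top$, where $\lambda_n$ is column $n$ and $\lambda_{in}$ is its entry in the row labelled $i$. The pivots are distinct, so $L_J$ has rank $|J|$. Call $J$ \emph{unidentified} if there is a diagonal $D\ne0$ with
\begin{equation}\label{eq:D}
L_J+D\succeq0,\qquad \operatorname{rank}(L_J+D)\le|J|,\qquad \Sigma-D\succ0.
\end{equation}
Supersets of unidentified sets are unidentified. We may always take $D$ to be supported on $R(J)$. Indeed, its restriction to $R(J)$ satisfies \eqref{eq:D}, and is nonzero because otherwise the rank would exceed $|J|$. Thus $\cV_N$ fails exactly when $P\cap[0,N)$ is unidentified.

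Call $J$ \emph{connected} if it cannot be split into two nonempty sets that cover disjoint rows. For a set $X$ of labels put $e(X)=\sum_{n\in X}|A_n\cap X|$.

The next lemma combines matchings, as in \citet{HF26}, with differentiation along a family of second solutions. The latter is a standard device in generic identifiability; see, for example, \citet{CO12}. A triangular pattern is also used to bound dimensions by \citet{DGPS25}.

\begin{lemma}\label{lem:minimal}
Almost surely, every minimal unidentified set $J$ is connected and has a subset $J_0$ with
\[
|R(J)|\le|J|+|J_0|,\qquad e(J_0)\le|R(J)|.
\]
\end{lemma}

\begin{proof}
If $J$ splits into two sets covering disjoint rows, then $L_J+D$ is block diagonal and the ranks of its blocks add. A block on which $D$ vanishes has rank equal to its number of columns. So one of the two sets is unidentified, contrary to minimality.

For the second claim, fix the supports and $J$, and work on the rows $R=R(J)$. The values of the nonzero loadings and of $\Sigma$ for which $J$ is minimal unidentified form a semialgebraic set. If this set is not null, it contains an open set. It suffices to find $J_0$ in that case, because the conclusion concerns only the supports.

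A semialgebraic family of nonempty sets has a semialgebraic selection, and a semialgebraic map is $C^1$ off a set of lower dimension \citep[Chapters~6 and~7]{vdD98}. Hence, on a smaller open set, we can choose $D$ in \eqref{eq:D} to be a $C^1$ function of the parameters, with $L_J+D$ of constant rank. Fix a point of this open set at which every square submatrix of $\Lambda$ whose support contains a perfect matching is invertible. Let $S$ be the support of $D$ at this point.

\emph{Step 1: $\Lambda[R\setminus S,J]$ has full row rank.} Let $J'\subset J$ minimize $|R(J')\setminus S|-|J'|$. Put $J_1=J\setminus J'$ and $E=R(J')\cup S$. By minimality of the value, every $J''\subset J_1$ covers at least $|J''|$ rows outside $E$. By Hall's theorem there is a set $F$ of rows, disjoint from $E$, for which $\Lambda[F,J_1]$ is invertible. Both $D$ and the columns of $J'$ vanish on $F$. Therefore the Schur complement of the $F$-block in the principal submatrix of $L_J+D$ on $F\cup E$ is $(L_{J'}+D)[E,E]$. It is positive semidefinite, of rank at most $|J|-|J_1|=|J'|$. Hence $J'$ is unidentified, and so $J'=J$.

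Now let $X\subset R\setminus S$, and compare $J$ with the set $J^*$ of its columns that vanish on $X$. We obtain
\[
|R\setminus S|-|J|\le|R(J^*)\setminus S|-|J^*|\le|R\setminus S|-|X|-|J^*|.
\]
So at least $|X|$ columns meet $X$, and Hall's theorem proves the claim.

\emph{Step 2: a triangular basis.} Let the $k\ge|R|-|J|$ columns of $K$ form a basis of the kernel of $L_J+D$. Let $y_i\in\mathbb R^k$ be row $i$ of $K$, and put $z_n=K^\top\lambda_n$. If $x$ lies in the kernel and is orthogonal to every $\lambda_n$, $n\in J$, then $Dx=0$. Thus $x$ vanishes on $S$, and $x=0$ by Step~1. Hence the $z_n$ span $\mathbb R^k$.

Let $J_0$ consist of those $n\in J$ for which $z_n$ is not in the span of $\{z_j:j\in J,\ j>n\}$. These vectors form a basis, so $|J_0|=k\ge|R|-|J|$. For $n\in J_0$, row $n$ of the equation $(L_J+D)K=0$ reads
\[
D_{nn}y_n=-\lambda_{nn}z_n-\sum_{j\in J,\,j>n}\lambda_{nj}z_j .
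\]
The right side is nonzero. Thus $y_n$ is a nonzero multiple of $z_n$ plus a combination of basis vectors with larger labels.

\emph{Step 3: differentiation.} Since the rank is constant, $K^\top\{\partial(L_J+D)\}K=0$ for every partial derivative $\partial$. Differentiating in $\lambda_{in}$, for $i\in A_n$, shows that
\[
y_iz_n^\top+z_ny_i^\top\in\operatorname{span}\{y_jy_j^\top:j\in R\}.
\]
Take the $e(J_0)$ such matrices with $i,n\in J_0$, and view them as quadratic forms in the basis of Step~2. In the lexicographic order that puts smaller labels first, their leading monomials are $z_iz_n$, with $i<n$. These are distinct, so the matrices are linearly independent. Hence $e(J_0)\le|R|$.
\end{proof}

For the next two lemmas, draw a column for \emph{every} $n\ge2$, independently, with $A_n$ conditioned on $|A_n|\ge2$. Put $A_0=A_1=\emptyset$, and draw the loadings and variances as before. Define
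\[
\theta=2+a/2,\qquad \zeta=a/(4\theta).
\]
Consider a finite nonempty set $R$ of labels and a subset $J\subset R\setminus\{0,1\}$. Call $(R,J)$ \emph{balanced} if
\[
|R\cap[x,\infty)|\le\theta\,|J\cap[x,\infty)|\quad\text{for every }x,
\]
and say that it \emph{occurs} if $R(J)\subset R$.

Such pairs arise as follows. Let $2\le t\le\theta$ and $F_t(J)=|R(J)|-t|J|$. If a nonempty set $J$ minimizes $F_t$ among its own subsets, then $(R(J),J)$ is balanced and occurs. To see this, compare $J$ with $J\cap[0,x)$, which covers only rows in $[0,x)$.

\begin{lemma}\label{lem:balanced}
Write $R=\{r_0<\dots<r_{s-1}\}$ and $k_i=r_i-i$. There is a constant $C_1$ such that, for all $s\ge1$,
\[
\sum_{(R,J)\ \mathrm{balanced},\ |R|=s}\pr\{(R,J)\text{ occurs}\}\prod_{i=0}^{s-1}(k_i+1)^\zeta\le C_1^s .
\]
\end{lemma}

\begin{proof}
Let $n=r_i\in J$ and $k=k_i$. The event $A_n\subset R$ requires column $n$ to avoid $k$ given rows and to use at least two of fewer than $s$ others. Since $w_n\ge w_2>0$,
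\[
\pr(A_n\subset R)\le w_2^{-1}\min\big[\E(1-\tau)^k,\ s^2\E\{\tau^2(1-\tau)^k\}\big]\le C\psi(k),
\]
where $\psi(k)=(k+1)^{-a}(1+k/s)^{-2}$. The sequence $k_i$ is nondecreasing, so $-\log\psi(k_i)$ is nonnegative and nondecreasing in $i$. Balance says that the tail sums of $\theta\,1\{r_i\in J\}-1$ are nonnegative. Summation by parts therefore gives
\[
\prod_{i:\,r_i\in J}\psi(k_i)\le\prod_{i=0}^{s-1}\psi(k_i)^{1/\theta}.
\]
Since $k+1\ge1+k/s$ and $(2+3a/4)/\theta=1+\zeta$, we have $\psi(k)^{1/\theta}\le(k+1)^{-\zeta}t_k$, where $t_k=(1+k/s)^{-1-\zeta}$.

There are at most $2^s$ choices of $J$ for each $R$. It remains to bound
\[
\sum_{0\le k_0\le\dots\le k_{s-1}}\prod_it_{k_i}\le2^s\prod_{k\ge0}(1-t_k/2)^{-1}\le2^s\exp\Big(\sum_{k\ge0}t_k\Big)\le2^se^{1+s/\zeta}.\qedhere
\]
\end{proof}

Call a random set $P\subset[2,m)$ \emph{$\nu$-dominated} if it is independent of the columns and variances just drawn, and $\pr(J\subset P)\le\nu^{|J|}$ for every $J$. The events $\cI$ and $\cI_N$ then refer to the model that keeps the columns in $P$.

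\begin{lemma}\label{lem:local}
Let $P$ be $\nu$-dominated.
\begin{enumerate}
\item[(i)] $\pr(\cI^c)\le C\nu^2$.
\item[(ii)] If $\nu<\rho_\cI$ and $\eps>0$, there is an $N$, depending only on $(\nu,\eps,a,b)$, such that $\pr(\cI_N\setminus\cI)\le\eps$ for all $m\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\cC$ fails, then $F_2$ has a nonempty minimizer $J$ among the subsets of $P$, with $F_2(J)\le0$. Put $s=|R(J)|$. Then $|J|\ge s/2$, and $|J|\ge2$ because one column covers at least three rows. By Lemma~\ref{lem:balanced},
\[
\pr(\cI^c)\le\pr(\cC^c)\le\sum_{s\ge1}C_1^s\nu^{\max(2,s/2)}.
\]
This is $O(\nu^2)$ for small $\nu$. For other $\nu$ the bound is trivial.

(ii) Choose $\eta>0$ with $\nu+4\eta<\rho_\cI$, and put $M=2\theta/(\theta-2)$. Choose an integer $K$ with $C_1K^{-\zeta\eta}\le1/2$.

\emph{Step 1: three typical properties.} There is an $s_1$ such that, with probability at least $1-\eps/2$, the following hold for every $s\ge s_1$:
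\begin{enumerate}
\item[(a)] every balanced pair with $|R|=s$ that occurs has $|R\cap[s+K,\infty)|\le\eta s$;
\item[(b)] $|P\cap[0,s+K)|\le(\nu+\eta)s$;
\item[(c)] every $X\subset[0,s+K)$ with $|X|\ge\eta s$ has $e(X)>Ms$.
\end{enumerate}
It suffices to show that each failure probability is exponentially small in $s$. For (a), an element $r_i\ge s+K$ has $k_i>K$, so Lemma~\ref{lem:balanced} gives the bound $C_1^sK^{-\zeta\eta s}\le2^{-s}$. For (b), expanding in subsets gives $\E(1+t)^{|P\cap[0,n)|}\le(1+t\nu)^n$ for $t>0$, so the binomial Chernoff bound applies.

For (c), suppose that $|X|\ge\eta s$ and $e(X)\le Ms$. At most $|X|/4$ elements $n\in X$ have $|A_n\cap X|>4M/\eta$. So at least $|X|/4$ elements of the upper half of $X$ have $|A_n\cap X|\le4M/\eta$. Each of them has at least $\lfloor\eta s/2\rfloor$ elements of $X$ below it. For given $X$ and given elements, these events are independent, each of probability at most
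\[
q_s=w_2^{-1}\pr\{\mathrm{Bin}(\lfloor\eta s/2\rfloor,\tau)\le4M/\eta\}\longrightarrow0 .
\]
A union bound gives $4^{s+K}q_s^{\eta s/4}$, which is at most $2^{-s}$ for large $s$.

\emph{Step 2: minimal obstructions are small.} Suppose that (a)--(c) hold and that $\cI$ fails. If $\cI=\cC$, let $J\subset P$ be any minimal nonempty set with $|R(J)|\le2|J|$, and put $J_0=J$. If $\cI=\cV$, let $J\subset P$ be any minimal unidentified set, and take $J_0$ from Lemma~\ref{lem:minimal}. In both cases $J$ is connected and $|R(J)|\le|J|+|J_0|\le2|J|$.

Let $J'$ minimize $F_\theta$ among the subsets of $J$, and put $s=|R(J')|$. From $F_\theta(J')\le F_\theta(J)\le-(\theta-2)|J|$ we get $\theta|J'|\ge(\theta-2)|J|$. Hence $J'$ is nonempty, $(R(J'),J')$ is balanced and occurs, and $|R(J)|\le Ms$. Moreover,
\[
s+\theta|J\setminus J'|\le|R(J)|\le|J'|+|J_0\cap J'|+2|J\setminus J'|,
\]
so that $s\le|J'|+|J_0\cap J'|$.

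Suppose that $s\ge s_1$. By (a) and (b), $|J'|\le(\nu+2\eta)s$. For $\cI=\cC$ this gives $s\le2(\nu+2\eta)s<s$. For $\cI=\cV$ we have $e(J_0)\le Ms$, so (c) and (a) give $|J_0\cap J'|\le2\eta s$, and then $s\le(\nu+4\eta)s<s$. Both are impossible. Therefore $s<s_1$ and $|R(J)|\le s_0:=\lceil Ms_1\rceil$.

\emph{Step 3: small obstructions are near the bottom.} By Lemma~\ref{lem:balanced}, for $N_0>s_1$ the probability that some balanced pair with $|R|<s_1$ and $R\not\subset[0,N_0)$ occurs is at most $(N_0-s_1)^{-\zeta}\sum_{s<s_1}C_1^s$. Choose $N_0$ to make this at most $\eps/4$.

Next, $\pr(|A_n|\le s_0)=O(n^{-a})$, and $A_n$ is uniform given its size. So, for $y\ge x\ge1$,
\[
\pr\{\text{some }n\ge y\text{ has }|A_n|\le s_0\text{ and }A_n\cap[0,x)\ne\emptyset\}\le Cx\sum_{n\ge y}n^{-1-a}\le Cxy^{-a}.
\]
We can therefore choose $N_0<N_1<\dots<N_{s_0}$ such that the following holds with probability at least $1-\eps/4$. For each $t<s_0$, every column with at most $s_0$ nonzero entries that meets $[0,N_t)$ is supported in $[0,N_{t+1})$.

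On the intersection of these events, $R(J')\subset[0,N_0)$. The set $J\supset J'$ is connected and has at most $s_0$ columns, each with at most $s_0$ nonzero entries. Hence $J\subset[0,N_{s_0})$, and $\cI_N$ fails for $N=N_{s_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law} and Corollary~\ref{cor}}

Put $W=\sum_{n<m}w_n$. Then $W\sim m$, and $W\ge w_2m/3$ for $m\ge3$. Given $H=h$ and $\cT$, the pivots have law $Q_h$ and the columns are independently conditioned on $|A_n|\ge2$. By Lemma~\ref{lem:sample}, $P$ is then $(h/W)$-dominated whenever $h<W$.

\begin{proof}[Proof of Theorem~\ref{thm:law}(i)]
For $h=1$ the events $\cC$ and $\cT$ coincide. For $h\ge2$, conditioning on an event changes a law by at most the probability of its complement. The upper bounds thus follow from Lemma~\ref{lem:local}(i); if $h\ge W$, then $p\ge w_2/3$ and there is nothing to prove.

For the lower bound we show that, on $\cT$, the set $\{2,3\}$ is unidentified. Column $2$ has support $\{0,1,2\}$. Divide $\lambda_{33}$ by $t$ and multiply the rest of column $3$ by $t$. This preserves the off-diagonal entries in row $3$ of $L_{\{2,3\}}$. The map $(x_0,x_1,x_2)\mapsto(x_0x_1,x_0x_2,x_1x_2)$ is a local diffeomorphism where $x_0x_1x_2\ne0$. So for $t$ near $1$, a small change of column $2$ restores the other three off-diagonal entries. The diagonal entry in row $3$ has changed, which gives \eqref{eq:D}.

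Hence $\Pi_h^\cI(\{2,3\}\subset P)=0$. Let $w'=(w_4,\dots,w_{m-1})$. By the upper bound in \eqref{eq:ratio},
\[
e_h(w)\le e_h(w')+2e_{h-1}(w')+e_{h-2}(w')\le7p^{-2}e_{h-2}(w').
\]
Therefore $Q_h(\{2,3\}\subset P)\ge w_2w_3p^2/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}(ii)]
Fix $\nu\in(\rho,\rho_\cI)$, and let $N_1$ be given by Lemma~\ref{lem:local}(ii) with $\eps=1/2$. For large $m$ we have $h/(W-N_1)\le\nu$. By Lemma~\ref{lem:sample}, the event $P\cap[0,N_1)=\emptyset$ has $Q_h$-probability at least $(1-\nu)^{N_1}$. Given this event, $P$ is still $\nu$-dominated and $\cI_{N_1}$ holds trivially. Hence
\[
\pr(\cI\mid H=h,\cT)\ge c:=(1-\nu)^{N_1}/2 .
\]
Now take $N$ from Lemma~\ref{lem:local}(ii) with $c\eps$ in place of $\eps$. The law $Q_{h,N}$ is that of $P$ given $H=h$, $\cT$ and $\cI_N$. Thus $\|\Pi_h^\cI-Q_{h,N}\|\le\pr(\cI_N\setminus\cI\mid H=h,\cT)/c\le\eps$.
\end{proof}

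\begin{proof}[Proof of Corollary~\ref{cor}]
Under the modified prior, $P$ is $\nu$-dominated given $\nu$. Given $H=h$, it is uniform and $h/(m-2)$-dominated. Apply Lemma~\ref{lem:local}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dist}}

\paragraph{Preliminaries.}
Row $0$ cannot be a pivot on $\cI$, so $d\ge p$. On $\cC$, every interval $[0,x)$ with $1\le x\le m$ contains more nonpivots than pivots. By the ballot theorem \citep[Section~III.1]{Feller68}, this has $U_h$-probability $1-2p$. So $d\ge2p$ when $\cI=\cC$. In both cases
\begin{equation}\label{eq:edge}
d\ge p/\rho_\cI .
\end{equation}

Put $x_0=x_1=0$ and $x_n=-\log w_n$ for $n\ge2$. These numbers are bounded, and $x_n=u_n+O(u_n^2)$. Let $\bar x$ be their average over $[0,m)$, and define
\[
Z=-\sum_{n\in P}(x_n-\bar x),\qquad v=p\sum_{n<m}u_n^2\ge2p .
\]
Expectations in this subsection are under $U_h$. Let $\tilde Q$ have density $e^Z/\E e^Z$ with respect to $U_h$. Then $Q_h$ is $\tilde Q$ conditioned on $P\cap\{0,1\}=\emptyset$. Lemma~\ref{lem:sample} and Theorem~\ref{thm:law} give, for each $\rho<\rho_\cI$,
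\begin{equation}\label{eq:tilde}
\|\Pi_h^\cI-\tilde Q\|=O(p),\qquad \Pi_h^\cI\le C\tilde Q\quad(h\le\rho m,\ m\text{ large}).
\end{equation}

We compare with sampling with replacement, following \citet{Hoeffding63}. Let $X_1,\dots,X_h$ be independent and uniform on $[0,m)$, and complete their distinct values uniformly at random to an $h$-set $P$. Then $P$ has law $U_h$, and $Z'=-\sum_j(x_{X_j}-\bar x)$ satisfies $\E(Z'\mid P)=Z$. Hence
\begin{equation}\label{eq:couple}
\E(Z'-Z)^2=\operatorname{var}Z'-\operatorname{var}Z=\frac{h-1}{m-1}\operatorname{var}Z'\le Cpv\le Cv^2.
\end{equation}
By Jensen's inequality and boundedness of the $x_n$, for $t$ in a bounded set,
\begin{equation}\label{eq:mgf}
1\le\E e^{tZ}\le\E e^{tZ'}\le e^{Ct^2v}.
\end{equation}
The same holds for the centred sum over $P\cap B$, for any set $B$ of rows, with $v$ replaced by $p\sum_{n\in B}u_n^2$.

\paragraph{Proof of (ii).}
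Suppose that $r\to0$, so that $p\to0$.

\emph{Case $a>1$.} We have $\|Q_h-U_h\|\le\pr(\cT^c\mid H=h)\le p\sum_{n\ge0}u_n$. For fixed $N$, the event $P\cap[0,N)\ne\emptyset$ has $U_h$-probability $Np+O(p^2)$. By Lemma~\ref{lem:sample}, its $Q_h$-probability is at most $\{1+o(1)\}p\sum_{n<N}w_n$. Letting $N\to\infty$ and using Theorem~\ref{thm:law}(i), we get $d\sim p\sum_{n\ge0}u_n$. Summing the series gives $\sum u_n=2\E(1/\tau)=c_a$.

\emph{Reduction for $a\le1$.} Here $v=o(r)$. Indeed, $v$ has order $p$ if $a>1/2$, order $p\log m\le r^2+p\log(1/p)$ if $a=1/2$, and order $r^2$ if $a<1/2$. The remainder $e^Z-1-Z$ is nonnegative and has mean $O(v)$ by \eqref{eq:mgf}. With \eqref{eq:tilde} and \eqref{eq:couple}, this gives
\begin{equation}\label{eq:lin}
d=\tfrac12\E|e^Z/\E e^Z-1|+O(p)=\tfrac12\E|Z'|+O(v).
\end{equation}

\emph{Case $a=1$.} Let $Y$ be the sum of the $x_{X_j}$ with $X_j<1/p$. Its mean is $\mu\sim\gamma p\log(1/p)$. The sum of the other terms has variance $O(p^2)$ and is negligible after centring. For fixed $\eps>0$, no $X_j$ lies below $\eps/p$ with probability at least $1-\eps-p$, and the terms with $\eps/p\le X_j<1/p$ have expected sum $O(p)$. Thus $Y/\mu\to0$ in probability. It follows that $\frac12\E|Y-\mu|=\E(\mu-Y)_+\sim\mu$. Since $\gamma=2b$, the claim follows from \eqref{eq:lin}.

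\emph{Case $a<1$.} Write $X_j=\lfloor m\xi_j\rfloor$, with $\xi_j$ uniform on $(0,1)$. By \eqref{eq:u}, $\int_0^m|x_{\lfloor y\rfloor}-\gamma y^{-a}|\,dy\le C\sum_{n<m}u_n^2$. So \eqref{eq:lin} becomes
\begin{equation}\label{eq:Mh}
d=\frac\gamma2\,m^{-a}\,\E|Y_h|+O(v),\qquad Y_h=\sum_{j=1}^h\Big(\xi_j^{-a}-\frac1{1-a}\Big).
\end{equation}
The variable $\xi_j^{-a}$ has tail $x^{-1/a}$. By the classical limit theorems \citep[Section~XVII.5]{Feller71}, $Y_h/B_h$ converges in distribution as follows.
\begin{itemize}
\item If $a<1/2$, then $B_h=h^{1/2}$ and the limit is centred normal with variance $a^2/\{(1-2a)(1-a)^2\}$.
\item If $a=1/2$, then $B_h=(h\log h)^{1/2}$ and the limit is standard normal.
\item If $a>1/2$, then $B_h=h^a$ and the limit has characteristic function $\varphi(t)=\exp\{G(-it)^{1/a}\}$, where $G=|\Gamma(1-1/a)|$.
\end{itemize}
In the last case the first absolute moment of the limit is
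\[
\frac2\pi\int_0^\infty\frac{1-\operatorname{Re}\varphi(t)}{t^2}\,dt=\frac2\pi\,\Gamma(1-a)\,G^a\sin(\pi a)=\frac{2G^a}{\Gamma(a)}.
\]
First absolute moments converge in all three cases. Indeed, the terms with $\xi_j<\eps/h$ have expected sum at most $C\eps^{1-a}B_h$, and for fixed $\eps$ the sum of the others has variance $O(B_h^2)$. Substituting in \eqref{eq:Mh} proves (ii). Since $0<\E|Y_h|<\infty$ for each $h$, it also shows that $d$ has order $r$ whenever $r\to0$, even if $h$ is bounded.

\paragraph{Proof of (iii).}
It suffices to treat sequences along which $p\to\rho$ and $r\to r_\infty\in[0,\infty]$. The case $r_\infty=0$ has just been covered. If $\rho=\rho_\cI$, then $r\to\infty$, and $d\to1$ by \eqref{eq:edge}. So let $r_\infty>0$ and $\rho<\rho_\cI$. Then $h\to\infty$ and $m-h\to\infty$, and $\log h\sim\log m$ if $a=1/2$. By \eqref{eq:u},
\[
\sigma^2:=\operatorname{var}Z=\frac{h(m-h)}{m(m-1)}\sum_{n<m}(x_n-\bar x)^2\sim2\pi(1-\rho)c_a^2r^2,
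\]
and $v=O(\sigma^2)$.

The theorem of \citet{Hajek60} gives $Z/\sigma\to N(0,1)$ in distribution provided that, for each $\eps>0$, the terms with $|x_n-\bar x|>\eps\sigma$ contribute a vanishing fraction of $\sum(x_n-\bar x)^2$. Here there are boundedly many such terms, each is bounded, and the sum diverges. So the theorem applies. By \eqref{eq:mgf}, $e^{tZ/\sigma}$ is uniformly integrable for bounded $t$.

If $r_\infty<\infty$, then $\rho=0$. By \eqref{eq:tilde}, $d=\frac12\E|e^Z/\E e^Z-1|+o(1)=2\Phi(\sigma/2)-1+o(1)$, as required.

If $r_\infty=\infty$, fix $t>0$ and let $A=\{Z>t\sigma/2\}$. Then $U_h(A)\to1-\Phi(t/2)$. Under the law with density proportional to $e^{tZ/\sigma}$, the probability of $A$ tends to $\Phi(t/2)$. Exponential tilts increase stochastically with their parameter, and $t/\sigma\le1$ eventually, so $\liminf\tilde Q(A)\ge\Phi(t/2)$. By \eqref{eq:tilde}, $\liminf d\ge1-(C+1)\{1-\Phi(t/2)\}$. Letting $t\to\infty$ gives $d\to1$.

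\paragraph{Proof of (iv).}
The case $\rho=\rho_\cI$ follows from \eqref{eq:edge}, so let $0<\rho<\rho_\cI$. Now $v$ is bounded. By \eqref{eq:tilde} and \eqref{eq:mgf}, the density $f$ of $\Pi_h^\cI$ with respect to $U_h$ satisfies $\E f^2\le C$, with $C\ge1$. Hence
\[
1=\E f\le2C\,\E\min(f,1)+\E f^2/(2C)\le2C(1-d)+1/2 .
\]
So $d$ is bounded away from $1$, and by \eqref{eq:edge} it is bounded away from $0$.

To prove convergence, fix $\eps>0$ and take $N$ from Theorem~\ref{thm:law}(ii). The density of $Q_{h,N}$ is $ge^Z/\E(ge^Z)$, where $g=g_N\{P\cap[0,N)\}\in[0,1]$. Here $\E(ge^Z)\ge c$, by Lemma~\ref{lem:sample} and Theorem~\ref{thm:law}(ii). For $N'\ge N$, split $Z=Z_1+Z_2$ into centred sums over $n<N'$ and $n\ge N'$. The Cauchy--Schwarz inequality and \eqref{eq:mgf} give
\[
\E|e^Z-e^{Z_1}|\le C\Big(\sum_{n\ge N'}u_n^2\Big)^{1/2}.
\]
For $N'$ large, $\Pi_h^\cI$ is therefore within $2\eps$ of the law with density proportional to $ge^{Z_1}$. This density is proportional to a fixed function of $P\cap[0,N')$, which is positive at the empty set. Under $U_h$, the set $P\cap[0,N')$ converges in law to a Bernoulli$(\rho)$ sample. So the distance of this law from $U_h$ converges. Since $\eps$ is arbitrary, $d$ converges.

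\paragraph{Proof of (i).}
Suppose that $d/\min(1,r)$ tends to $0$ or $\infty$ along a sequence. Then $m\to\infty$, because $d>0$ for each pair $(m,h)$. Along a subsequence, either $r\to0$ or $r$ is bounded below. In the first case $d$ has order $r$, by the proof of (ii). In the second, $d$ is bounded below, by \eqref{eq:edge} if $a>1/2$ and by (iii) if $a\le1/2$. Both cases give a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:H}}

We have $\pr(\cT\mid\nu)=\prod_{n<m}(1-\nu u_n)$. Given $\nu$ and $\cT$, the rows are pivots independently, with probabilities $\nu w_n/(1-\nu u_n)\le\nu$. So $P$ is $\nu$-dominated.

(i) Realize the models for all $m$ on one probability space by adding rows at the top. Then $\cI_m$ decreases to an event $\cI_\infty$, and $H/m\to\nu$ almost surely. Let $0<\nu<\rho_\cI$, and take $N$ from Lemma~\ref{lem:local}(ii) with $\eps=1/2$. Conditioning on the absence of pivots in $[0,N)$, as in the proof of Theorem~\ref{thm:law}(ii), gives $\pr(\cI_m\mid\nu,\cT_m)\ge(1-\nu)^N/2$ for all $m\ge N$. Since $\sum u_n<\infty$, it follows that $\pr(\cI_\infty\mid\nu)>0$. On $\cC_\infty$ we have $\nu\le1/2$ almost surely. The limit of $H/m$ given $\cI_m$ is the law of $\nu$ given $\cI_\infty$, which therefore has the stated form.

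(ii) Now $S_m\to\infty$ and $S_m=o(m)$. By Lemma~\ref{lem:local}(i),
\[
\pr(\cI\mid\nu)=\{1-O(\nu^2)\}\prod_{n<m}(1-\nu u_n),\qquad \pr(\cI\mid\nu)\le e^{-\nu S_m}.
\]
Put $\nu=x/S_m$. For fixed $x$, we have $\nu^2\sum_{n<m}u_n^2\le x^2/S_m\to0$, so $\pr(\cI\mid\nu)\to e^{-x}$. The range $\nu>1/2$ contributes at most $e^{-S_m/2}$ to $\pr(\cI)$. Dominated convergence on the remaining range gives
\[
S_m^{a_\nu}\pr(\cI)\longrightarrow\frac1{B(a_\nu,b_\nu)}\int_0^\infty x^{a_\nu-1}e^{-x}\,dx=\frac{\Gamma(a_\nu+b_\nu)}{\Gamma(b_\nu)},
\]
and shows that $\nu S_m$ given $\cI$ tends to $\mathrm{Ga}(a_\nu,1)$.

Given $\nu=x/S_m$ and $\cT$, the count $H$ is a sum of independent Bernoulli variables with mean asymptotic to $\nu m\to\infty$. Hence $H/(\nu m)\to1$ in $L^1$. The same holds given $\nu$ and $\cI$, because $\pr(\cI\mid\nu,\cT)\to1$. This proves the limit law of $HS_m/m$. Finally, $\E(H1_\cI\mid\nu)/m\le\nu e^{-\nu S_m}$, so the same dominated convergence argument gives $\E(H\mid\cI)\sim a_\nu m/S_m$.\qed

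\end{document}
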